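\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\DgSp}{DgSp}
\DeclareMathOperator{\PSp}{PSp}
\DeclareMathOperator{\atp}{atp}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}

\begin{document}

\title{The degree spectra of torsion-free abelian groups}
\author{Claude}
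\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Crittenden and Harrison-Trainor recently constructed a torsion-free abelian group whose degree spectrum consists of the nonzero degrees. We characterize all degree spectra of torsion-free abelian groups: they are exactly the spectra of arbitrary relational structures, when a presentation is allowed a co-c.e.\ domain and c.e.\ relations. We deduce that, for a c.e.\ degree $\mathbf b$, the degrees not below $\mathbf b$ form the spectrum of such a group if and only if $\mathbf b$ is not high. We also deduce that every structure has the same jump spectrum as some torsion-free abelian group, answering a question of Andersen, Kach, Melnikov, and Solomon. Finally, we show that some degree spectrum is not realized by any abelian group.
\end{abstract}

\section{Introduction}

The \emph{degree spectrum} $\DgSp(\mc A)$ of a countable structure $\mc A$ is the set of Turing degrees which compute a copy of $\mc A$. Outside of trivial cases this is also the set of degrees of copies of $\mc A$ \cite{Knight}. A class of structures is \emph{universal for degree spectra} if every degree spectrum is realized in the class. Graphs, integral domains, and 2-step nilpotent groups are universal \cite{HKSS}, as are fields \cite{MPSS}. Linear orders and Boolean algebras are not, since they cannot realize the cone above a nonzero degree \cite{Richter}.

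Richter's obstruction says nothing about abelian groups, because every cone is the spectrum of a subgroup of $\Q$. Work on torsion-free abelian groups has instead produced a growing list of examples. Melnikov realized the non-low degrees \cite{Melnikov09} and later the non-low$_\beta$ degrees for odd computable $\beta$ \cite{Melnikov17}. Andersen, Kach, Melnikov, and Solomon \cite{AKMS} realized every proper $\alpha$th jump degree strictly above $\mathbf 0^{(\alpha)}$. The spectrum of Slaman \cite{Slaman} and Wehner \cite{Wehner} was added only recently, using ideas from the proof of Paolini and Shelah \cite{PS} that torsion-free abelian groups are Borel complete.

\begin{theorem}[Crittenden and Harrison-Trainor \cite{CHT}]\label{thm:CHT}
The nonzero degrees form the degree spectrum of a torsion-free abelian group.
\end{theorem}

Our main theorem describes all of the spectra that can occur. Throughout, languages are computable, relation symbols have positive arity, and structures, including groups, are countably infinite. We often identify a set of degrees with the set of oracles of those degrees.

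\begin{definition}
Let $\mc M$ be a relational structure. An \emph{$X$-provisional presentation} of $\mc M$ consists of uniformly $X$-c.e.\ relations on $\N$, one for each symbol of the language, and an $X$-co-c.e.\ set $U\subseteq\N$ on which these relations induce a copy of $\mc M$. The \emph{provisional spectrum} $\PSp(\mc M)$ is the set of degrees of those $X$ for which such a presentation exists.
\end{definition}

\noindent Thus we enumerate positive facts about elements, and we may withdraw an element at any time.

\begin{theorem}\label{thm:main}
A set of Turing degrees is the degree spectrum of a torsion-free abelian group if and only if it is the provisional spectrum of a relational structure.
\end{theorem}

This removes the algebra from the question of whether a given spectrum is realized, and it can be used in both directions. Our first application concerns the relativized Slaman-Wehner spectra $\{\mathbf x:\mathbf x\nleq\mathbf b\}$. Kalimullin showed that these are degree spectra when $\mathbf b$ is low \cite{Kal07} or c.e.\ \cite{Kal08}; see \cite{ACKLMM} for further results.

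\begin{theorem}\label{thm:cones}
Let $\mathbf b$ be a Turing degree.
\begin{enumerate}
\item If $\mathbf b'\geq\mathbf 0''$, then $\{\mathbf x:\mathbf x\nleq\mathbf b\}$ is not the degree spectrum of a torsion-free abelian group.
\item If $\mathbf b'\ngeq\mathbf 0''$ and there is a c.e.\ degree $\mathbf c\leq\mathbf b$ with $\mathbf c'=\mathbf b'$, then $\{\mathbf x:\mathbf x\nleq\mathbf b\}$ is the degree spectrum of a torsion-free abelian group.
\end{enumerate}
\end{theorem}

\noindent So the spectrum is realized for every low $\mathbf b$, and for c.e.\ $\mathbf b$ it is realized exactly when $\mathbf b$ is not high. Theorem~\ref{thm:CHT} is the case $\mathbf b=\mathbf 0$. The case $\mathbf b=\mathbf 0'$ shows that the non-$\Delta^0_2$ degrees, which do form a degree spectrum, are not the spectrum of any torsion-free abelian group. This failure of universality disappears after one jump.

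\begin{theorem}\label{thm:jump}
For every structure $\mc A$ there is a torsion-free abelian group $G$ such that $\DgSp(\mc A)\subseteq\DgSp(G)$ and
\[\{\mathbf d':\mathbf d\in\DgSp(G)\}=\{\mathbf d':\mathbf d\in\DgSp(\mc A)\}.\]
\end{theorem}

\noindent It follows that the non-arithmetic degrees, the non-hyperarithmetic degrees, and the non-low$_n$ degrees for every $n$ are spectra of torsion-free abelian groups. It also follows that $\mathbf 0^{(\alpha)}$ is a proper $\alpha$th jump degree of such a group for every computable $\alpha\geq 2$. The latter answers a question from \cite{AKMS}, which is listed in \cite[Section 6]{CHT} as open for odd $\alpha\geq3$ and for limit $\alpha$.

Finally, a separate argument shows that allowing torsion does not restore universality.

\begin{theorem}\label{thm:abelian}
There is a degree spectrum which is not the degree spectrum of any abelian group.
\end{theorem}

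The proof of Theorem~\ref{thm:main} builds on three earlier ideas. Coding equivalence relations by divisibility over a highly symmetric basis comes from \cite{PS}, and making that basis $\Pi_1$-definable over a parameter comes from \cite{CHT}. The combinatorial structure in Section~\ref{sec:comb} is an effective variant of the amalgamation construction of Laskowski and Ulrich \cite{LU1,LU2}. The passage from groups to provisional spectra in Section~\ref{sec:prov} is essentially contained in Maia's proof \cite{Maia} of a theorem of Khisamiev \cite{Khisamiev}, and we include a short direct argument. The new direction, that every provisional spectrum is realized by a group, is in Section~\ref{sec:coding}. Its main point is that a finite-rank piece of our group depends only on the positive type of one finite tuple of the coded structure. Theorems~\ref{thm:jump}, \ref{thm:cones}, and \ref{thm:abelian} are proved in Sections~\ref{sec:jump}, \ref{sec:cones}, and \ref{sec:abelian}, and Section~\ref{sec:open} lists what remains open.

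\section{The combinatorial structure}\label{sec:comb}

For a set $S$, write $\Z S$, $\Q S$, and $\F_pS$ for the free modules with basis $S$. Injections between sets are extended linearly to these modules. The reduction of $v\in\Z S$ modulo $p$ is $[v]_p$. Let $\Omega$ be a copy of $\N$, and let $P$ be the set of primes congruent to $1$ modulo $4$.

\begin{theorem}\label{thm:comb}
There are a computable surjection $\pi\colon\Omega\to\N$ and uniformly computable subspaces $V_p\leq\F_p\Omega$, for $p\in P$, such that:
\begin{enumerate}
\item No $V_p$ contains an element of $\Omega$.
\item If $v\in\Z\Omega$ has at least two nonzero coordinates, then $[v]_p\in V_p$ for infinitely many $p\in P$.
\item For every permutation $\alpha$ of $\N$ there is a permutation $\gamma$ of $\Omega$ with $\pi\gamma=\alpha\pi$ and $\gamma V_p=V_p$ for all $p\in P$.
\end{enumerate}
\end{theorem}

Think of $V_p$ as the vectors which will be divisible by $p$. Conditions (1) and (2) let us recognize the basis, and (3) will make our group independent of how the coded structure is listed. As in \cite{LU1}, we amalgamate the subspaces themselves and spend unused primes on the new vectors. To keep the construction computable, we extend only those partial isomorphisms which the construction has itself produced.

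\begin{definition}
A \emph{marking} of a finite set $S\subseteq\Omega$ is a family of subspaces $V_p\leq\F_pS$, for $p\in P$, which satisfies (1) and (2) with $S$ in place of $\Omega$. A \emph{partial isomorphism} is a bijection $f\colon C\to D$ between subsets of $S$ with $f(V_p\cap\F_pC)=V_p\cap\F_pD$ for all $p\in P$.
\end{definition}

\begin{lemma}\label{lem:extension}
Let $(V_p)$ be a marking of $S$ and $f$ a partial isomorphism. Let $g\colon S\to\Omega$ be an injection extending $f$ with $S\cap gS=\ran f$. Suppose that $P^*\subseteq P$ is infinite and $V_p=0$ for $p\in P^*$. Then there is a marking $(V_p^+)$ of $S\cup gS$ such that
\begin{equation}\label{eq:restrict}
V_p^+\cap\F_pS=V_p\qquad\text{and}\qquad V_p^+\cap\F_p(gS)=gV_p
\end{equation}
for all $p\in P$, and $V_p^+=0$ whenever $p\notin P^*$ and $V_p=0$. It is computable uniformly from the given data.
\end{lemma}

\begin{proof}
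For $p\notin P^*$ put $V_p^+=V_p+gV_p$. Let $D=\ran f$. Since $f$ is a partial isomorphism, $V_p$ and $gV_p$ have the same intersection with $\F_pD$. Suppose that $u\in V_p$, $u'\in gV_p$, and $u+u'\in\F_pS$. Then $u'\in\F_pS\cap\F_p(gS)=\F_pD$, so $u'\in V_p$. This proves the first equation in \eqref{eq:restrict}, and the second is symmetric.

Call $v\in\Z(S\cup gS)$ \emph{mixed} if it lies in neither $\Z S$ nor $\Z(gS)$. Split $P^*$ effectively into infinite sets $P^*_v$, one for each $v\in\Z(S\cup gS)$. For $p\in P_v^*$, let $V_p^+$ be the span of $[v]_p$ if $v$ is mixed and $p$ divides none of its nonzero coordinates. Otherwise let $V_p^+=0$. For these $p$, both sides of each equation in \eqref{eq:restrict} are zero.

Each element of $S\cup gS$ lies in $S$ or in $gS$, so (1) follows from \eqref{eq:restrict}. Condition (2) follows from \eqref{eq:restrict} for vectors which are not mixed. For mixed $v$ it is witnessed by almost all $p\in P_v^*$.
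\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:comb}]
Split $P$ computably into infinite sets $P_0,P_1,\ldots$. We build finite initial segments $S_s$ of $\Omega$, the restriction of $\pi$ to $S_s$, and markings $(V_p^s)$ of $S_s$ with $V_p^s=0$ for $p\in\bigcup_{t\geq s}P_t$. We also keep a finite set $\mc I_s$ of partial isomorphisms, closed under inverses and restrictions. Start with $S_0=\{0\}$, $\pi(0)=0$, all $V_p^0=0$, and $\mc I_0=\{\varnothing\}$.

Effectively list, each infinitely often, the pairs $(f,\beta)$ in which $f$ is a finite partial injection of $\Omega$ and $\beta$ is a finitely supported permutation of $\N$. Let $(f,\beta)$ be the $s$th pair. If $f\notin\mc I_s$, or if $\pi f\neq\beta\pi$ on $\dom f$, change nothing at stage $s+1$. Otherwise extend $f$ to an injection $g$ on $S_s$ by sending the remaining elements to the least unused elements of $\Omega$. Put $S_{s+1}=S_s\cup gS_s$ and $\pi(gx)=\beta(\pi x)$. Obtain $(V_p^{s+1})$ from Lemma~\ref{lem:extension} with $P^*=P_s$. Form $\mc I_{s+1}$ by adding to $\mc I_s$ all restrictions of $g$ and of $g^{-1}$. By \eqref{eq:restrict}, these maps and the old ones are partial isomorphisms of the new marking.

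The pairs with $f=\varnothing$ ensure that $\bigcup_sS_s=\Omega$ and that $\pi$ is onto. Let $V_p=\bigcup_sV_p^s$. Since $V_p\cap\F_pS_s=V_p^s$, these subspaces are uniformly computable and satisfy (1) and (2).

For (3), let $\mc I_\alpha$ consist of those $f\in\bigcup_s\mc I_s$ with $\pi f=\alpha\pi$ on $\dom f$. It contains $\varnothing$. Given $f\in\mc I_\alpha$ and $x\in\Omega$, choose a finitely supported $\beta$ agreeing with $\alpha$ on $\pi(\dom f\cup\{x\})$. At a late enough stage devoted to $(f,\beta)$ we obtain a map $g$ whose restriction to $\dom f\cup\{x\}$ is in $\mc I_\alpha$. The same argument for $f^{-1}$ and $\alpha^{-1}$ adds any given element to the range. A back-and-forth construction in $\mc I_\alpha$ now gives $\gamma$.
\end{proof}

\section{Provisional presentations}\label{sec:prov}

For a tuple $\bar a$ of length $k$ in a relational structure, let $\atp(\bar a)$ be the set of atomic formulas $\theta(u_0,\ldots,u_{k-1})$ true of $\bar a$. We allow equality, but not negation. The second condition in the next lemma says, in the terminology of \cite{Maia}, that $\mc M$ has an $X'$-computable c.e.-typed copy.

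\begin{lemma}\label{lem:typed}
We have $X\in\PSp(\mc M)$ if and only if there are a listing $a_0,a_1,\ldots$ of $\mc M$ without repetition and a function $f\leq_TX'$ with $W^X_{f(n)}=\atp(a_0,\ldots,a_n)$ for all $n$.
\end{lemma}

\begin{proof}
Given a provisional presentation, $X'$ can list its domain, and the atomic type of a tuple of numbers is uniformly $X$-c.e. Conversely, write $f(n)=\lim_sf(n,s)$ with $f(n,s)$ computable in $X$. Let $U$ contain the pair $\langle n,s\rangle$ when $s$ is least such that $f(n,t)=f(n,s)$ for all $t\geq s$. This set is $X$-co-c.e.\ and has one element for each $n$. Declare $R(\langle n_1,s_1\rangle,\ldots,\langle n_k,s_k\rangle)$ to hold when $R(u_{n_1},\ldots,u_{n_k})\in W^X_{f(n_i,s_i)}$, where $i$ is least such that $n_i$ is maximal. Then $\langle n,s\rangle\mapsto a_n$ is an isomorphism from $U$ to $\mc M$.
\end{proof}

In a group, an element added by mistake can be turned into a combination of earlier elements. This is a classical device \cite{Dobritsa,Khisamiev}, and we use it in the following form.

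\begin{lemma}\label{lem:retract}
Let $F$ be a finitely generated abelian group, $F_0$ an infinite subgroup with $F/F_0$ torsion-free, and $D\subseteq F\setminus\{0\}$ finite. There is a homomorphism $\rho\colon F\to F_0$ which is the identity on $F_0$ and has $0\notin\rho(D)$.
\end{lemma}

\begin{proof}
Write $F=F_0\oplus F_1$ with $F_1\cong\Z^k$, and take $a\in F_0$ of infinite order. For $h\in\operatorname{Hom}(F_1,\Z)\cong\Z^k$ put $\rho_h(d_0+d_1)=d_0+h(d_1)a$. For each $d\in D$, the set of $h$ with $\rho_h(d)=0$ is empty or an affine hyperplane. Finitely many affine hyperplanes cannot cover $\Z^k$.
\end{proof}

Let $Q_n$ be the span of the first $n+1$ basis vectors of $\Q\Omega$.

\begin{lemma}\label{lem:criterion}
Let $G\leq\Q\Omega$ contain the first basis vector. Suppose that $f\leq_TX'$ and $W^X_{f(n)}=G\cap Q_n$ for all $n$. Then $X$ computes a copy of $G$.
\end{lemma}

\begin{proof}
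We first make wrong guesses at $f$ harmless. To each string $\tau\in\N^{n+1}$ with $\tau(0)=f(0)$ we assign, uniformly, an $X$-c.e.\ subgroup $H_\tau\leq Q_n$. For $n=0$ take $G\cap Q_0$. For $\tau=\sigma^\frown i$ with $n>0$, let $L_j$ be generated by the elements of $Q_n$ enumerated into $W_i^X$ before stage $j$, and put
\[H_\tau=H_\sigma+\bigcup\{L_j:L_j\cap Q_{n-1}\subseteq H_\sigma\}.\]
We can compute generators for $L_j\cap Q_{n-1}$, so $H_\tau$ is $X$-c.e. The groups $L_j$ form a chain, so $H_\tau\cap Q_{n-1}=H_\sigma$. By induction, $H_\tau=G\cap Q_n$ if $\tau$ is an initial segment of $f$.

Take an $X$-computable sequence of strings $\sigma_s\in\N^{s+1}$ which converges pointwise to $f$ and has $\sigma_s(0)=f(0)$. Let $m_s\leq s$ be greatest such that $\sigma_s$ and $\sigma_{s+1}$ agree on $[0,m_s]$. Then $m_s\to\infty$.

We define finitely generated groups $F_s\leq H_{\sigma_s}$ and homomorphisms $\rho_s\colon F_s\to F_{s+1}$. Let $F_0$ be generated by the first basis vector. Let $F_{s+1}$ be generated by $F_s\cap Q_{m_s}$ and the finitely many elements enumerated by stage $s$ into the groups $H_\tau$ with $\tau\preceq\sigma_{s+1}$. Since $H_{\sigma_s}\cap Q_{m_s}\subseteq H_{\sigma_{s+1}}$, we have $F_{s+1}\leq H_{\sigma_{s+1}}$. Let $\rho_s$ be a retraction of $F_s$ onto $F_s\cap Q_{m_s}$ with the following property: whenever $t\leq s$, $v\in F_t$, the code of $(t,v)$ is at most $s$, and $v$ has nonzero image in $F_s$, that image is not sent to $0$. Such a retraction exists by Lemma~\ref{lem:retract}, and we find one by searching.

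Let $H$ be the direct limit of this system. To decide whether $v\in F_t$ is zero in $H$, compute its image in $F_s$ for some $s$ larger than $t$ and the code of $(t,v)$. Thus $H$ has an $X$-computable copy.

The successive images of $v\in F_t$ all lie in $Q_t$, so they are constant once $m_s\geq t$ for good. Their final value lies in $H_{\sigma_s}\cap Q_t=G\cap Q_t$ for large $s$. Taking final values defines an injective homomorphism $H\to G$. It is onto, because each element of $G$ belongs to $F_s$, and is fixed by $\rho_s$, for all large $s$.
\end{proof}

This gives one direction of Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:easy}
The degree spectrum of a torsion-free abelian group $G$ is a provisional spectrum.
\end{lemma}

\begin{proof}
Let $\mc M$ have domain $G$ and a relation for each formula $\exists y\,(dy=\sum_im_iu_i)$, where $d\geq 0$ and $m_i\in\Z$. An $X$-computable copy of $G$ gives an $X$-provisional presentation of $\mc M$ with domain $\N$.

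Conversely, suppose that $X\in\PSp(\mc M)$ and take a listing as in Lemma~\ref{lem:typed}. Using the relations with $d=0$, the oracle $X'$ decides linear dependence of finite sets. So it can select a maximal independent sequence $b_0,b_1,\ldots$, which may be finite. Embed $G$ in $\Q\Omega$ by sending $b_i$ to the $i$th basis vector. An enumeration of $\atp(b_0,\ldots,b_n)$ yields an enumeration of $G\cap Q_n$. Hence Lemma~\ref{lem:criterion} applies, with $f$ eventually constant if the rank is finite.
\end{proof}

\section{Coding a structure into a torsion-free abelian group}\label{sec:coding}

Fix $\pi$ and $(V_p)_{p\in P}$ from Theorem~\ref{thm:comb}. Let $\mc M$ be a relational structure with domain $M$. We will construct a group $G(\mc M)$ with $\DgSp(G(\mc M))=\PSp(\mc M)$.

\subsection{Construction of the group}

We first express $\mc M$ using equivalence relations on the set $M^{<\N}$ of finite tuples.

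\begin{definition}
The \emph{coding relations} on $M^{<\N}$ are:
\begin{itemize}
\item Equality, and the relation $E_\top$ with a single class.
\item For $i\in\N$, the relation $E_i$ which holds of two tuples if both are empty or they have the same $i$th entry. Here a nonempty tuple is padded by repeating its last entry.
\item For $k\geq1$ and atomic $\theta(u_0,\ldots,u_{k-1})$, the relation $E_{k,\theta}$. One of its classes consists of the empty tuple and the $k$-tuples satisfying $\theta$, and its other classes are singletons.
\end{itemize}
Computably assign distinct primes $r(E)\equiv3\pmod4$ to the names of these relations.
\end{definition}

\begin{definition}
Choose a bijection $j\colon\N\to M^{<\N}$ and let $\lambda=j\pi\colon\Omega\to M^{<\N}$. For a coding relation $E$, let $V_{r(E)}$ be the set of vectors in $\F_{r(E)}\Omega$ whose coordinates sum to zero over the $\lambda$-preimage of each $E$-class. Put $V_p=0$ for the primes not yet used. Define $G=G^{\mc M,j}$ to be the subgroup of $\Q\Omega$ generated by $\Omega$ and
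\[\{v/p: p\text{ is prime},\ v\in\Z\Omega,\ [v]_p\in V_p\}.\]
\end{definition}

\begin{lemma}\label{lem:div}
The group $G$ has the following properties.
\begin{enumerate}
\item For $v\in\Z\Omega$, the prime $p$ divides $v$ in $G$ if and only if $[v]_p\in V_p$.
\item For $T\subseteq\Omega$, the group $G\cap\Q T$ is generated by $T$ and the elements $v/p$ with $v\in\Z T$ and $[v]_p\in V_p$.
\item For $x,y\in\Omega$, we have $r(E)\mid x-y$ if and only if $\lambda(x)\mathrel{E}\lambda(y)$. Also $r(E_\top)\nmid x+y$.
\item The elements of $G$ divisible by no prime are exactly those of $\Omega\cup-\Omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
The $p$-primary component of the torsion group $G/\Z\Omega$ is $\{v/p+\Z\Omega:[v]_p\in V_p\}$. This gives (1). The primary components of an element of $G/\Z\Omega$ are integer multiples of it, which gives (2). Part (3) follows from (1), using that $r(E_\top)$ is odd.

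No $V_p$ contains an element $x\in\Omega$. So $\pm x$ is divisible by no prime, and $G\cap\Q x=\Z x$ by (2). Every other element of $\Z x$ is divisible by some prime. Finally, suppose that $g\in G$ has at least two nonzero coordinates, and choose $m\geq1$ with $mg\in\Z\Omega$. By Theorem~\ref{thm:comb}(2), some prime $p\nmid m$ divides $mg$. Then $p$ divides $g$.
\end{proof}

\begin{lemma}\label{lem:invariant}
If $\mc M\cong\mc M'$, then $G^{\mc M,j}\cong G^{\mc M',j'}$ for all $j$ and $j'$.
\end{lemma}

\begin{proof}
Let $\varphi$ be an isomorphism, acting entrywise on tuples. Apply Theorem~\ref{thm:comb}(3) to $\alpha=(j')^{-1}\varphi j$. The resulting $\gamma$ preserves $V_p$ for $p\in P$ and satisfies $\lambda'\gamma=\varphi\lambda$. Since $\varphi$ preserves the coding relations, $\gamma$ carries each $V_{r(E)}$ onto its counterpart for $\mc M'$. So $\gamma$ carries the generators of one group onto those of the other.
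\end{proof}

We may therefore write $G(\mc M)$ for $G^{\mc M,j}$.

\subsection{The degree spectrum}

\begin{lemma}\label{lem:encode}
If $X\in\PSp(\mc M)$, then $X$ computes a copy of $G(\mc M)$.
\end{lemma}

\begin{proof}
Identify $M$ with $\N$ using a listing from Lemma~\ref{lem:typed}, and choose $j$ computable. Let $T$ consist of the first $n+1$ elements of $\Omega$, so that $\Q T=Q_n$. Compute a bound $m$ on the entries of the tuples in $\lambda(T)$.

The space $V_{r(E)}\cap\F_{r(E)}T$ is spanned by the differences $x-y$ with $x,y\in T$ and $\lambda(x)\mathrel{E}\lambda(y)$. An enumeration of $\atp(0,\ldots,m)$ enumerates these pairs for all $E$ simultaneously. The spaces $V_p$ with $p\in P$ are uniformly computable. Thus, by Lemma~\ref{lem:div}(2), from an $X$-c.e.\ index for $\atp(0,\ldots,m)$ we can compute one for $G\cap Q_n$. Now apply Lemma~\ref{lem:criterion}.
\end{proof}

\begin{lemma}\label{lem:decode}
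If $X$ computes a copy of $G(\mc M)$, then $X\in\PSp(\mc M)$.
\end{lemma}

\begin{proof}
Identify the copy with $G^{\mc M,j}$ by an isomorphism, and fix $b\in\Omega$ with $\lambda(b)$ empty. By Lemma~\ref{lem:div}, an element $g$ lies in $\Omega$ if and only if it is divisible by no prime and $r(E_\top)\mid g-b$. So $X'$ decides membership in $\Omega$. It also decides, uniformly in $E$, whether $\lambda(x)\mathrel{E}\lambda(y)$ for $x,y\in\Omega$. Comparing $x$ with $b$ under equality and the relations $E_{k,u_0=u_0}$, it computes the length of $\lambda(x)$.

Hence $X'$ can find $x_0,x_1,\ldots\in\Omega$ such that $\lambda(x_i)=(a_i)$, where $a_0,a_1,\ldots$ lists $M$ without repetition. Given $n$, it can find $z\in\Omega$ such that $\lambda(z)$ has length $n+1$ and $\lambda(z)\mathrel{E_i}\lambda(x_i)$ for $i\leq n$. Then $\lambda(z)=(a_0,\ldots,a_n)$, and
\[\atp(a_0,\ldots,a_n)=\{\theta: r(E_{n+1,\theta})\mid z-b\}.\]
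An $X$-c.e.\ index for this set can be computed from $n$ and $z$. By Lemma~\ref{lem:typed}, $X\in\PSp(\mc M)$.
\end{proof}

Lemmas~\ref{lem:easy}, \ref{lem:encode}, and \ref{lem:decode} together prove Theorem~\ref{thm:main}.

\section{Jump spectra}\label{sec:jump}

\begin{notation}\label{not:tuples}
Replace function symbols by their graphs. A listing of a structure $\mc A$ without repetition determines a copy with domain $\N$. If $\bar a$ is an initial segment of the listing, let $\Phi_e^{\bar a}$ consist of the computations of $\Phi_e$ on this copy which halt within $|\bar a|$ steps and ask only about the elements of $\bar a$. An \emph{extension} of $\bar a$ is always a tuple without repetition. The statement that some extension $\bar c$ of $\bar a$ has $\Phi_e^{\bar c}(x)\downarrow=y$ is, uniformly, a c.e.\ disjunction of existential formulas about $\bar a$.
\end{notation}

The following proof uses the argument behind the jump inversion theorem for structures \cite{SS,Montalban}.

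\begin{proof}[Proof of Theorem~\ref{thm:jump}]
Let $\mc M$ expand $\mc A$ by a relation for each existential formula, and let $G=G(\mc M)$. An $X$-computable copy of $\mc A$ gives an $X$-provisional presentation of $\mc M$. So $\DgSp(\mc A)\subseteq\DgSp(G)$.

Now let $X\in\DgSp(G)=\PSp(\mc M)$, and take a listing $a_0,a_1,\ldots$ as in Lemma~\ref{lem:typed}. The oracle $X'$ computes the atomic diagram of this listing. Given $\bar a$ and $e$, it also decides whether some extension $\bar c$ of $\bar a$ has $\Phi_e^{\bar c}(e)\downarrow$. Indeed, once we have an $X$-c.e.\ index for the existential type of $\bar a$, this is a $\Sigma^0_1(X)$ question.

Using $X'$, build a new listing by finite extensions, starting with $(a_0)$. At step $e$, extend so that $\Phi_e(e)$ converges if this is possible, and then append $a_e$ if it is absent. The resulting copy $Y_0$ of $\mc A$ has $Y_0'\leq_TX'$. By Friedberg's jump inversion theorem relative to $Y_0$, there is $Y\geq_TY_0$ with $Y'\equiv_TX'$. This $Y$ is in $\DgSp(\mc A)$.
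\end{proof}

Call a set $\mc S$ of degrees \emph{jump-invariant} if $\mathbf x\in\mc S$ and $\mathbf x'=\mathbf y'$ imply $\mathbf y\in\mc S$.

\begin{corollary}
Every jump-invariant degree spectrum is the spectrum of a torsion-free abelian group.
\end{corollary}

\begin{proof}
If $\DgSp(\mc A)$ is jump-invariant, the inclusion in Theorem~\ref{thm:jump} is an equality.
\end{proof}

\noindent This applies to the non-low$_n$ degrees for $n\geq1$ \cite{GHKMMS}, the non-arithmetic degrees \cite{HT}, and the non-hyperarithmetic degrees \cite{GMS}.

Let $J_\alpha(\mc A)=\{\mathbf d^{(\alpha)}:\mathbf d\in\DgSp(\mc A)\}$. We say that $\mc A$ has \emph{proper $\alpha$th jump degree} $\mathbf d$ if $\mathbf d$ is least in $J_\alpha(\mc A)$ and no $J_\beta(\mc A)$ with $\beta<\alpha$ has a least element.

\begin{corollary}
For each computable ordinal $\alpha\geq2$ and each $\mathbf d\geq\mathbf 0^{(\alpha)}$, some torsion-free abelian group has proper $\alpha$th jump degree $\mathbf d$.
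\end{corollary}

\begin{proof}
By Downey and Knight \cite{DK}, there is a linear order $\mc A$ with proper $\alpha$th jump degree $\mathbf d$. The group $G$ from Theorem~\ref{thm:jump} has $J_\beta(G)=J_\beta(\mc A)$ for $1\leq\beta\leq\alpha$. Also $J_0(G)$ has no least element, since $J_1(G)$ has none.
\end{proof}

\section{Complements of lower cones}\label{sec:cones}

In this section we prove Theorem~\ref{thm:cones}. Fix a set $B$ of degree $\mathbf b$.

\subsection{A restriction on large spectra}

\begin{lemma}\label{lem:high}
Let $G$ be a torsion-free abelian group with comeager degree spectrum. If $X\in\DgSp(G)$ and $Y'\geq_TX''$, then $Y\in\DgSp(G)$.
\end{lemma}

\begin{proof}
Write $\DgSp(G)=\PSp(\mc M)$. The atomic type $A$ of any tuple of $\mc M$ is c.e.\ in comeager many oracles. So for some $e$ and $\sigma$, the oracles $Z$ with $W_e^Z=A$ are dense above $\sigma$. Then $A=\bigcup_{\tau\succeq\sigma}W_e^\tau$ is c.e.

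Take $f\leq_TX'$ as in Lemma~\ref{lem:typed}. The statement $W_i=W^X_{f(n)}$ is decidable by $X''$, and for each $n$ it holds for some $i$. So $X''$, and hence $Y'$, computes c.e.\ indices for the types $\atp(a_0,\ldots,a_n)$. Thus $Y\in\PSp(\mc M)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cones}(1)]
Suppose that $B'\geq_T\emptyset''$. Then $B'$ builds, by finite extensions, a 2-generic set $X\nleq_TB$. It uses $\emptyset''$ to meet or avoid each $\Sigma^0_2$ set of strings, and it diagonalizes against each $\Phi_e^B$ at the next undefined bit. Every 2-generic set satisfies $X''\equiv_TX\oplus\emptyset''$ \cite{Jockusch}, so $X''\leq_TB'$. By Lemma~\ref{lem:high}, a torsion-free abelian group whose spectrum contains every degree not below $\mathbf b$ also has a $B$-computable copy.
\end{proof}

\subsection{Constructing the family}

Now assume that $B'\ngeq_T\emptyset''$, and that $C\leq_TB$ is c.e.\ with $C'\equiv_TB'$. Write $K=\emptyset'$. We build a family of sets in the style of Wehner \cite{Wehner} and Kalimullin \cite{Kal07,Kal08}. As in \cite{CHT}, we must diagonalize against an index which is known only in the limit. The difficulty is that the opponent finds this index using $B'$, whereas we can approximate only $K$-computations. We therefore diagonalize against the index $\Phi_n^K(n)$, and later use Arslanov's completeness criterion to show that this guess is sometimes right.

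By the limit lemma there is a total $C$-computable function $\psi$ such that $\lim_m\psi(e,t,m)$ is $\Phi_e^B(t)$ if this converges to $0$ or $1$, and is $2$ otherwise. Call a sequence $\eta=((t_0,i_0),\ldots,(t_k,i_k))$ \emph{$e$-accepted} if there is $m\geq k$ with $\psi(e,t_j,m)=i_j$ for all $j\leq k$. Fix a functional $\Theta$ such that $\Theta^C(e,\eta)\downarrow$ exactly when $\eta$ is $e$-accepted. A computation from $C_s$ or $K_s$ is \emph{destroyed} when a number below its use later enters the oracle.

Uniformly in $n$ and $X$, we enumerate a set $V_n^X\subseteq\N\times\{0,1\}$. At each stage the construction is either \emph{idle} or holds the following data:
\begin{itemize}
\item an apparent computation $\Phi_n^K(n)=e$;
\item markers $t_0<\cdots<t_k$;
\item for each $j<k$, an apparent computation $\Theta^C(e,\eta_j)$, where
\[\eta_j=((t_0,X(0)),\ldots,(t_j,X(j))).\]
\end{itemize}
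It begins idle. At stage $s$, perform the first of these actions that applies, if any.
\begin{enumerate}[label=(\roman*)]
\item If the held $K$-computation has been destroyed, enumerate $[0,s]\times\{0,1\}$, discard all data, and become idle.
\item If the held computation for some $\eta_j$ has been destroyed, take the least such $j$ and enumerate $(t_j,s]\times\{0,1\}$. Discard $t_{j+1},\ldots,t_k$ and the computations for $\eta_j,\ldots,\eta_{k-1}$.
\item If the construction is idle and $\Phi_{n,s}^{K_s}(n)\downarrow$, hold this computation, set $t_0=s$, and enumerate $(s,X(0))$.
\item If $t_k$ is the last marker and $\Theta_s^{C_s}(e,\eta_k)\downarrow$, hold this computation, set $t_{k+1}=s$, and enumerate $(s,X(k+1))$.
\end{enumerate}
Actions (i) and (ii) erase the bits of $X$ which were coded on false evidence.

\begin{lemma}\label{lem:family}
Let $X\nleq_TB$ and $n\in\N$.
\begin{enumerate}
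\item There is $\sigma\prec X$ such that $V_n^Y=V_n^X$ for all $Y\succ\sigma$.
\item If $\Phi_n^K(n)\downarrow=e$, then there are $t$ and $i$ such that $(t,i)\in V_n^X$, $(t,1-i)\notin V_n^X$, and $\Phi_e^B(t)$ does not converge to $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a value of a marker \emph{permanent} if it is never discarded. Because $K$ and $C$ are c.e., a held computation is never destroyed exactly when it is correct. The order of the actions gives two observations.
\begin{enumerate}[label=(\alph*)]
\item The stages at which $t_0$ is set and discarded do not depend on $X$. It receives a permanent value if and only if $\Phi_n^K(n)\downarrow$, and then the held value $e$ is correct.
\item Once $t_k$ is permanent, the stages at which $t_{k+1}$ is set and discarded can be computed from $e$ and $\eta_k$. It receives a permanent value if and only if $\eta_k$ is $e$-accepted.
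\end{enumerate}

If $\Phi_n^K(n)$ diverges, everything enumerated is absorbed by action (i). So $V_n^X$ is the union of the sets $[0,s]\times\{0,1\}$ over the stages where (i) applies. By (a) this is independent of $X$. Assume from now on that $\Phi_n^K(n)=e$.

Suppose that every marker receives a permanent value. Then for each $j$ we have $\psi(e,t_j,m)=X(j)$ for infinitely many $m$, so $\Phi_e^B(t_j)=X(j)$. Starting from $t_0$, the oracle $B$ can now compute $X$ recursively. From $t_k$ it obtains $X(k)=\Phi_e^B(t_k)$, and so it knows $\eta_k$. By (b) it can follow the values of $t_{k+1}$ and use $C$ to recognize the permanent one. This contradicts $X\nleq_TB$.

So there is a last permanent marker $t_k$, and $\eta_k$ is not $e$-accepted. Then $\lim_m\psi(e,t_j,m)\neq X(j)$ for some $j\leq k$. Pairs enumerated before stage $t_j$ have first coordinate less than $t_j$, and pairs enumerated after it have first coordinate greater than $t_j$. Thus $t=t_j$ and $i=X(j)$ satisfy (2).

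For (1), let $\sigma$ be the first $t_k+1$ bits of $X$, and let $Y\succ\sigma$. The constructions for $X$ and $Y$ agree through stage $t_k$, and so they have the same permanent markers $t_0,\ldots,t_k$. By (b), they discard $t_{k+1}$ at the same later stages $s$, and each of its values is discarded. In both constructions, the pairs enumerated after stage $t_k$ therefore form exactly the union of the sets $(t_k,s]\times\{0,1\}$ over these stages.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cones}(2)]
Code pairs as numbers, and let
\[\mc F=\{\{n\}\oplus V_n^X:n\in\N,\ X\nleq_TB\}.\]
By Lemma~\ref{lem:family}(1), for each fixed $X\nleq_TB$ we have
\begin{equation}\label{eq:family}
\mc F=\{\{n\}\oplus V_n^{\sigma^\frown X}:n\in\N,\ \sigma\in2^{<\N}\}.
\end{equation}
In particular $\mc F$ is countable. Let $\mc M$ have unary relations $R_m$ and, for each $S\in\mc F$, infinitely many elements $a$ with $\{m:R_m(a)\}=S$, and no other elements. By \eqref{eq:family}, every $X\nleq_TB$ is in $\PSp(\mc M)$. Provisional spectra are closed upwards, so by Theorem~\ref{thm:main} it remains to show that $B\notin\PSp(\mc M)$.

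Suppose otherwise. Given $n$, the oracle $B'$ can find an element satisfying $R_{2n}$, and hence a $B$-c.e.\ index for a set $V$ of the form $V_n^X$ with $X\nleq_TB$. From this it computes an index $h(n)$ such that $\Phi^B_{h(n)}(t)$ searches for a pair $(t,i)\in V$ and outputs $i$. By Lemma~\ref{lem:family}(2), we never have $\Phi_n^K(n)\downarrow=h(n)$. Thus $C'$ computes a total function $h$ which is diagonally noncomputable relative to $K$.

Arslanov's completeness criterion \cite{Arslanov,JLSS}, relativized to $K$, says that a $K$-c.e.\ set $A\geq_TK$ which computes such a function computes $K'$. It applies to $A=C'$, since $C\leq_TK$. So $B'\geq_T\emptyset''$, a contradiction.
\end{proof}

\section{Abelian groups are not universal}\label{sec:abelian}

We now allow torsion and prove Theorem~\ref{thm:abelian}. Write $\leq_h$ for hyperarithmetic reducibility. Fix sets $A_0,A_1,\ldots$ such that:
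\begin{enumerate}[label=(G\arabic*)]
\item $\{A_n:n\in\N\}$ is dense in $2^\N$.
\item For distinct $n_0,\ldots,n_k$, the tuple $(A_{n_0},\ldots,A_{n_k})$ is arithmetically Cohen generic, and $A_{n_k}\nleq_hA_{n_0}\oplus\cdots\oplus A_{n_{k-1}}$.
\end{enumerate}
The sequences with these properties form a comeager set. Let $\mc C$ have elements $c_n$ and unary relations $R_m$, with $R_m(c_n)$ if and only if $m\in A_n$. The copies of $\mc C$ are just the arrays $L_\beta=(A_{\beta(0)},A_{\beta(1)},\ldots)$, where $\beta$ is a permutation of $\N$.

Suppose that $G$ is an abelian group and every $L_\beta$ computes a copy of $G$. We will build a copy of $G$ which computes no $L_\beta$. The idea is that a tuple from $G$ knows only finitely many $A_k$, and any finite piece of the diagram over it can be realized without learning another. Let $\tp(\bar b)$ be the complete first-order type of $\bar b$ in $G$, and put
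\[T(\bar b)=\{k:A_k\leq_h\tp(\bar b)\}.\]

\begin{lemma}\label{lem:finite}
Each $T(\bar b)$ is finite.
\end{lemma}

\begin{proof}
Use Cohen forcing with finite partial functions $\N^2\to2$. Let $\beta_0$ be an injection with domain $[0,k]$. Say that a condition \emph{fits} $\beta_0$ if its $i$th column agrees with $A_{\beta_0(i)}$ for each $i\leq k$. By (G1), if $q$ fits $\beta_0$, then some finite extension of $\beta_0$ guarantees $q\subseteq L_\beta$. By (G2), every dense arithmetical set of conditions has a member which fits $\beta_0$. So $L_\beta$ is arithmetically generic for comeager many $\beta$.

By the Baire category theorem, there are an index $e$, a tuple of numbers $\bar m$, and some $\beta_0$ such that the following holds for a set of $\beta$ dense above $\beta_0$: the array $L_\beta$ is arithmetically generic, and $\Phi_e^{L_\beta}$ is a copy of $G$ in which $\bar m$ has type $\tp(\bar b)$. For generic arrays, an arithmetical sentence is true exactly when it is forced. Therefore $\theta\in\tp(\bar b)$ if and only if some condition which fits $\beta_0$ forces ``$\Phi_e^L\models\theta(\bar m)$''. The forcing relation is hyperarithmetic, so $\tp(\bar b)\leq_h\bigoplus_{i\in\dom\beta_0}A_{\beta_0(i)}$. By (G2), $T(\bar b)\subseteq\ran\beta_0$.
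\end{proof}

Let $I(\bar b)$ be the subgroup of all $g\in G$ such that $mg\in\langle\bar b\rangle$ for some $m\geq1$.

\begin{lemma}\label{lem:isolator}
If $\bar c$ is a tuple from $I(\bar b)$, then $T(\bar b\bar c)=T(\bar b)$.
\end{lemma}

\begin{proof}
Adding one element and dividing by one prime at a time, it suffices to prove $\tp(\bar bc)\leq_h\tp(\bar b)$ when $pc=w\cdot\bar b$ for a prime $p$ and some $w\in\Z^n$, where $n=|\bar b|$. The complete types $q(\bar u,y)$ containing $\tp(\bar b)$ and the equation $py=w\cdot\bar u$ form a $\Pi^0_1$ class relative to $\tp(\bar b)$. Every member of a countable $\Pi^0_1(Z)$ class is hyperarithmetic in $Z$ (see \cite[Section III.6]{Sacks}). So it is enough to show that there are only countably many such $q$.

Modulo the complete theory of an abelian group, each formula is a Boolean combination of formulas $t=0$ and $\ell^k\mid t$, where $t$ is a term and $\ell$ is prime \cite{Szmielew}; see also \cite[Section A.2]{Hodges}. Write $t=v\cdot\bar u+jy$. If $p\mid j$, then $t$ equals a term in $\bar u$, and $\tp(\bar b)$ decides these formulas. If $\ell\neq p$, then $\ell^k\mid t$ is equivalent to $\ell^k\mid pt$, which is also decided. If $p\nmid j$, choose $j'$ with $jj'\equiv1\pmod p$. Then $j't$ equals $y-v'\cdot\bar u$ for some $v'\in\Z^n$, and $p^k\mid t$ is equivalent to $p^k\mid j't$.

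Only countably many $q$ contain an equation $y=v'\cdot\bar u$. Any other $q$ contains no equation $t=0$ with $p\nmid j$, and so is determined by the decreasing sets
\[Z_k=\{v\in\Z^n:(p^k\mid y-v\cdot\bar u)\in q\}.\]
Each $Z_k$ is empty or a coset of $N_k=\{v:p^k\mid v\cdot\bar b\}$, which contains $p^k\Z^n$. There are countably many such sequences with an empty term. A sequence with no empty term is an element $z$ of $\varprojlim\Z^n/N_k$ satisfying $pz=w$. This inverse limit is a finitely generated module over the $p$-adic integers. Its torsion subgroup is finite, so there are finitely many such $z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:abelian}]
List $G$ as $g_0,g_1,\ldots$, with $g_0$ of infinite order unless $G$ is torsion. Put $I_s=I(g_0,\ldots,g_s)$ and $T_s=T(g_0,\ldots,g_s)$. The sets $T_s$ are finite and increasing. Call a tuple without repetition \emph{$s$-good} if it lies in $I_s$ and includes $g_0,\ldots,g_s$. By Lemma~\ref{lem:isolator}, an $s$-good tuple $\bar b$ has $T(\bar b)=T_s$.

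If $\bar b$ is $s$-good and $\bar c$ extends $\bar b$, then some $s$-good extension of $\bar b$ satisfies the same equations $x+y=z$ as $\bar c$. For torsion $G$ this is clear, since $I_s=G$. Otherwise apply Lemma~\ref{lem:retract} to $F=\langle\bar c\rangle$ and $F_0=F\cap I_s$, with $D$ the set of nonzero elements $x-y$ and $x+y-z$ for $x,y,z$ in $\bar c$. Thus, in Notation~\ref{not:tuples}, any computation available on an extension of $\bar b$ is available on an $s$-good extension.

We build a listing of $G$ by finite extensions, starting with $(g_0)$. View $\Phi_e$ as computing an array. Say that $e$ is \emph{finished} if no copy extending the current tuple makes $\Phi_e$ equal to any $L_\beta$. At the start of stage $s$ the current tuple is $s$-good. Moreover, each unfinished $e<s$ has a column $n_e$ on which $\Phi_e$ already disagrees with $A_k$ for every $k\in T_s\cup[0,s]$. Stage $s$ has three steps.

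\begin{enumerate}
\item If some extension makes a column $n$ of $\Phi_s$ disagree with every $A_k$ for $k\in T_s$, pass to an $s$-good such extension and put $n_s=n$. If there is none, then $s$ is finished, because each $L_\beta$ has a column different from these finitely many sets.

\item Consider in turn each unfinished $e\leq s$ and each $k\in(T_{s+1}\cup[0,s+1])\setminus T_s$. Let $\bar b$ be the current tuple. If some extension makes column $n_e$ of $\Phi_e$ disagree with $A_k$, pass to an $s$-good such extension. If there is none, then $e$ is finished. Indeed, if some copy extending $\bar b$ made this column total, we could compute $A_k$ from $\tp(\bar b)$ by searching for extensions which give convergent computations. This is impossible since $k\notin T_s=T(\bar b)$.

\item Append $g_{s+1}$ if it is absent.
\end{enumerate}

The inductive assumptions now hold for $s+1$. In the resulting copy of $G$, each $e$ is either finished or has a column which differs from every $A_k$. So this copy computes no $L_\beta$, and $\DgSp(G)\neq\DgSp(\mc C)$.
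\end{proof}

\section{Suggested open problems}\label{sec:open}

\subsection{Other lower cones}

Theorem~\ref{thm:cones} decides every degree which is low over a c.e.\ degree, and every degree with $\mathbf b'\geq\mathbf 0''$. It does not decide the others. For arbitrary structures, too, we know of only partial answers \cite{ACKLMM}.

\begin{question}
Suppose that $\{\mathbf x:\mathbf x\nleq\mathbf b\}$ is a degree spectrum and $\mathbf b'\ngeq\mathbf 0''$. Must it be the spectrum of a torsion-free abelian group?
\end{question}

\subsection{Groups with torsion}

Theorem~\ref{thm:abelian} covers all abelian groups, but the characterization in Theorem~\ref{thm:main} covers only the torsion-free ones.

\begin{question}
Is there a similar description of the degree spectra of all abelian groups? In particular, do the non-$\Delta^0_2$ degrees form the spectrum of an abelian group?
\end{question}

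\end{document}
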